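\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PH}{\textup{\textsf{PH}}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\PTIME}{\textup{\textsf{P}}}
\newcommand{\SP}{\textup{\textsf{\#P}}}
\newcommand{\CEP}{\textup{\textsf{C$_=$P}}}
\newcommand{\Sig}[1]{\Sigma^{\mathrm p}_{#1}}
\newcommand{\Co}{\mathrm{C}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\ma}{\mathrm{ma}}

\title{Counting coincidences and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose an oracle tells you whether two graphs have equally many matchings,
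and nothing else. Can you use it to certify how many matchings one graph has?
We show by a pigeonhole argument that you can, and that the same argument works
for perfect matchings, independent sets, linear extensions and matroid bases.
This gives a short and uniform proof of the main theorem of Chan and Pak on
counting coincidences: for each of seven counting functions, deciding whether
two objects have the same count lies outside the polynomial hierarchy, unless
the hierarchy collapses. The proof never constructs an object with a
prescribed count, and it uses no number theory.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Matchings}\label{ss:example}
Take a graph $G$ with a vertex $s$, and let $a$ and $b$ be the numbers of
matchings in $G$ and in $G-s$. Enlarge $G$ in two ways. For the first, join
$s$ to a new vertex which carries two new leaves. For the second, hang from
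$s$ one path with a single edge and one path with two edges. The resulting
graphs have
\[
3a+b \qquad\text{and}\qquad 2a+3b
\]
matchings. If we are told that these two numbers coincide, then we know that
$a=2b$, and it remains to count the matchings in a smaller graph.

This particular coincidence need not occur, but \emph{some} coincidence of
this kind must. We will hang trees from $s$ in $2^m$ ways, and obtain $2^m$
different linear forms in $a$ and $b$. Their average value is only
$O\big((7/4)^m(a+b)\big)$. So once $m$ exceeds a constant times
$\log(a+b)$, two of the forms take the same value, and this reveals the
ratio $a/b$.

\subsection{Beyond matchings}\label{ss:main}
For a counting function $f$, the \emph{coincidence problem} $\Co_f$ takes two
objects $x,y$ as input and asks whether $f(x)=f(y)$. We use the observation
above to prove the following result, which is the main theorem of~\cite{CP1}.

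\begin{thm}[{Chan and Pak \cite[Thm~1.4]{CP1}}]\label{t:main}
Let $f$ be any one of the functions which count

\smallskip
$(0)$ \ perfect matchings of a simple bipartite graph,

$(1)$ \ satisfying assignments of a monotone \textup{2SAT} formula,

$(2)$ \ independent sets of a planar bipartite graph,

$(3)$ \ order ideals of a poset,

$(4)$ \ linear extensions of a $2$-dimensional poset,

$(5)$ \ matchings of a planar bipartite graph,

$(6)$ \ bases of a rational matroid.

\smallskip\noindent
If $\Co_f\in\PH$, then $\PH$ collapses to a finite level.
\end{thm}

The proof shows more precisely that $\Co_f\in\Sig{k}$ implies $\PH=\Sig{k}$,
for every $k\ge1$. As in~\cite{CP1}, we take as known Toda's theorem and the
$\SP$-completeness of the counting problems. These alone are not enough: an
example of Panova in \cite[\S6]{CP1} is a $\SP$-complete function whose
coincidence problem is in $\PTIME$. Everything else is proved here.

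\subsection{Earlier work}\label{ss:earlier}
The proof in~\cite{CP1} guesses the value $N=f(x)$, and checks the guess by
comparing $x$ with an object of size $(\log N)^{O(1)}$ whose count is
exactly~$N$. One has to show that such objects exist, and this is a separate
problem for each function. Part~$(0)$ uses a construction of domino tilings,
or one of Brualdi and Newman~\cite{BN}. Parts $(4)$ and~$(5)$ rest on the
analysis of the Euclidean algorithm by Kravitz and Sah~\cite{KS}, and
part~$(6)$ on a theorem of Stong~\cite{Sto} about spanning trees.

For part~$(2)$, the comparison graphs in \cite[\S5.2]{CP1} are built by adding
isolated and dominating vertices. In general they are neither planar nor
bipartite, so that construction does not by itself cover the case when both
inputs are planar and bipartite. The proof below does. For the delicate
question of which integers count the independent sets of a connected planar
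graph, see the recent paper of Chan, Heilman and Panova~\cite{CHP}.

Closest to our approach are two later papers of Chan and Pak \cite{CP2,CP3},
which verify \emph{ratios} of counts, for linear extensions and for matroid
bases. We borrow from them the idea of certifying a count through a telescoping
product of ratios, a device familiar from approximate counting~\cite{JVV}. These papers
construct objects with prescribed ratios, using estimates on continued
fractions by Yao--Knuth and by Larcher. What is new here, to our knowledge, is
that no count and no ratio needs to be prescribed. We compare two
enlargements of the input with each other, and let the pigeonhole principle
choose them. Thus one elementary lemma replaces all of the realization
theorems above.

Finally, Curticapean~\cite{Cur} proved by matchgate constructions that the
coincidence problem for perfect matchings in general graphs is
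$\CEP$-complete. For that function, this is a stronger conclusion.

\subsection*{Paper structure}
Section~\ref{s:def} fixes the notation and states the results we quote.
Section~\ref{s:graft} has the two combinatorial lemmas, and
Section~\ref{s:complexity} deduces Theorem~\ref{t:main} from them.
Some remarks are collected in Section~\ref{s:final}.

\section{Definitions and notation}\label{s:def}

\subsection*{Combinatorics}
All graphs are simple. We write $\PM(G)$, $\lambda(G)$ and $\ma(G)$ for the
numbers of perfect matchings, independent sets and matchings of~$G$.
The graph is bipartite in the first case, and planar bipartite in the other two.

A \emph{$2$-dimensional poset} $P$ is given by two linear orders on one set,
with $y\prec z$ if $y$ precedes $z$ in both. We write $e(P)$ for its number of
linear extensions. (If $P$ is given by its order relation instead, the
nondeterministic algorithm of Section~\ref{s:complexity} can begin by guessing
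the two orders and checking them.)

A \emph{rational matroid} is given by a list of vectors over~$\mathbb Q$.
In polynomial time, Gaussian elimination turns these vectors into the columns
of a matrix $(I\mid D)$, where $I$ is an identity matrix. The bases then
correspond bijectively to the nonsingular square submatrices of~$D$, the empty
one included. Conversely, every rational matrix $D$ gives a rational matroid
in this way. So we take $D$ as our object, and write $\beta(D)$ for the
number of these submatrices. We allow $D$ to have no rows or no columns.

We call $\PM$, $\lambda$, $\ma$, $e$ and $\beta$ the \emph{basic functions}.
The \emph{size} of an object is its number of vertices, its number of
elements, or its total number of rows and columns. For every basic
function~$f$, an object $x$ of size $n$ has $f(x)\le 2^{n^2}$, and the object
of size zero has $f(x)=1$.

\subsection*{Complexity}
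See \cite{AB} for the standard classes. We quote two facts.

\smallskip\noindent
{\bf(A)} \ $\PH\subseteq\PTIME^{\SP}$, by Toda's theorem~\cite{Toda}.

\smallskip\noindent
{\bf(B)} \ Every basic function is $\SP$-complete under polynomial time Turing
reductions. This is due to Valiant~\cite{Val} for $\PM$, to Vadhan~\cite{Vad}
for $\lambda$ and $\ma$, to Dittmer and Pak~\cite{DP} for~$e$, and to
Snook~\cite{Sno} for~$\beta$.

\section{Grafting}\label{s:graft}

\subsection{One recurrence for five functions}\label{ss:recurrence}
Each object $x$ has a set of \emph{marks}. Deleting a mark $s$ leaves a smaller
object $x-s$ of the same kind.

\smallskip
$\circ$ \ For $\PM$, a mark is an edge, and it is deleted together with both endpoints.

$\circ$ \ For $\lambda$ and $\ma$, a mark is a vertex.

$\circ$ \ For $e$, a mark is an element which comes first in at least one of the two orders.

$\circ$ \ For $\beta$, a mark is a row or a column.

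\smallskip\noindent
Put $c=2$ when $f=\lambda$, and $c=1$ for the other four basic functions.

\begin{lemma}\label{l:graft}
Let $f$ be a basic function, and let $s$ be a mark of~$x$. One can construct
in polynomial time an object $x^+$ of the same kind, which has the mark $s$
and a new mark~$t$, such that
\begin{equation}\label{eq:graft}
f(x^+)=f(x)+f(x-s),\qquad f(x^+-s)=c\,f(x-s),\qquad f(x^+-t)=f(x).
\end{equation}
\end{lemma}

\begin{proof}
In each case we will have $x^+-t=x$, which gives the third equation.

\smallskip\noindent
\emph{Perfect matchings.} Let $s=yz$. Add a path $y\,z'y'z$ through two new
vertices, and let $t=z'y'$. The graph stays simple and bipartite. A perfect
matching of $G^+$ consists either of $t$ and a perfect matching of~$G$, or of
$yz'$, $y'z$ and a perfect matching of $G-s$. The graph $G^+-s$ is $G-s$
with an isolated edge added.

\smallskip\noindent
\emph{Independent sets and matchings.} Add a leaf $t$ adjacent to~$s$. The
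graph stays planar and bipartite. For the first equation, split the
independent sets by whether they contain~$t$, and the matchings by whether
they contain~$st$. The graph $G^+-s$ is $G-s$ with an isolated vertex added,
which doubles $\lambda$ and does not change $\ma$.

\smallskip\noindent
\emph{Linear extensions.} Take an order in which $s$ comes first. Insert $t$
right after $s$ in this order, and at the front of the other order. Then $s$
and $t$ are both marks. They are incomparable, and $t$ lies below all the
remaining elements. So $P^+-s$ is $P-s$ with a least element added, and
$e(P^+-s)=e(P-s)$. The minimal elements of $P^+$ are $s$ and $t$, so
$e(P^+)=e(P^+-t)+e(P^+-s)$.

\smallskip\noindent
\emph{Bases.} By transposing, we may assume that $s$ is a row. Add a column
$t$ with $1$ in row $s$ and zeros elsewhere. The nonsingular submatrices of
$D^+$ which avoid $t$ are those of~$D$. Those which use $t$ must use~$s$, and
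expansion along $t$ matches them with the nonsingular submatrices of $D-s$.
The matrix $D^+-s$ is $D-s$ with a zero column added.
\end{proof}

We call this operation \emph{grafting at~$s$}. By~\eqref{eq:graft}, the column
vector $\big(f(x),f(x-s)\big)^{\mathsf T}$ is multiplied by
\[
T_0=\begin{pmatrix}1&1\\0&c\end{pmatrix}
\qquad\text{or}\qquad
T_1=\begin{pmatrix}1&1\\1&0\end{pmatrix}
\]
when we pass from $(x,s)$ to $(x^+,s)$ or to $(x^+,t)$, respectively.

Now fix $(x,s)$ and a word $w=w_1\cdots w_m\in\{0,1\}^m$. Graft $m+1$ times,
starting at~$s$. After the $i$-th graft, where $i\le m$, stay at the same mark
if $w_i=0$, and move to the new mark if $w_i=1$. Call the resulting
object~$x_w$. Then
\begin{equation}\label{eq:form}
f(x_w)=p_w\,f(x)+q_w\,f(x-s),\qquad\text{where}\quad
(p_w,q_w):=(1,1)\,T_{w_m}\cdots T_{w_1}.
\end{equation}
Here the row vector $(1,1)$ accounts for the last graft. For instance, the two graphs
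in \S\ref{ss:example} are $G_{10}$ and~$G_{01}$.

\subsection{Forced coincidences}\label{ss:pigeon}
The next lemma concerns only the coefficients $p_w$ and $q_w$.

\begin{lemma}\label{l:pigeon}
Let $c\in\{1,2\}$, let $a,b$ be positive integers, and suppose that
$(8/7)^m\ge 2a+3b$. Then there are words $u,w\in\{0,1\}^m$ such that
\[
p_u\,a+q_u\,b\,=\,p_w\,a+q_w\,b\qquad\text{and}\qquad p_u\ne p_w.
\]
\end{lemma}

\begin{proof}
We have $(p,q)\,T_0=(p,\,p+cq)$ and $(p,q)\,T_1=(p+q,\,p)$. Hence $p_w$ and
$q_w$ are positive, with $p_w<q_w$ if $w_1=0$, and $p_w>q_w$ if $w_1=1$. So
the pair $(p_w,q_w)$ determines $w_1$. Multiplying it by $T_{w_1}^{-1}$ and
repeating, we recover the whole word. Thus the $2^m$ pairs $(p_w,q_w)$ are
distinct.

Next, we have the entrywise inequalities
\[
(1,1)\le\tfrac12\,(2,3)\qquad\text{and}\qquad
(2,3)\,(T_0+T_1)=(7,\,4+3c)\le\tfrac72\,(2,3).
\]
Since $T_0+T_1$ has nonnegative entries, they give
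\[
\sum_{w\in\{0,1\}^m}(p_w\,a+q_w\,b)
\,=\,(1,1)\,(T_0+T_1)^m\begin{pmatrix}a\\ b\end{pmatrix}
\,\le\,\frac12\Big(\frac72\Big)^{m}(2a+3b)\,\le\,\frac{4^m}{2}\,.
\]
But $2^m$ distinct positive integers add up to at least
$1+2+\dots+2^m>4^m/2$. So the terms of two different words $u$ and $w$ are
equal. If we had $p_u=p_w$, then $b>0$ would force $q_u=q_w$, contrary to the
first paragraph.
\end{proof}

\begin{rem}
Recurrences such as~\eqref{eq:graft} are classical, and for $c=1$ the
fractions $p_w/q_w$ form one level of the Calkin--Wilf tree~\cite{CW}. Similar
operations are used for posets in~\cite{KS}, for matchings of trees
in~\cite{CP1}, and for independent sets in~\cite{CHP}. The decoding in the
first paragraph of the proof is also standard. Alon, Buci\'c and
Gishboliner~\cite{ABG} use it to produce many different numbers of spanning
trees, whereas we use it to force a repeated value. Obtaining an integer
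relation from such a repetition is the idea behind the lemmas of Thue and
Siegel.
\end{rem}

\section{From coincidences to counts}\label{s:complexity}

\subsection{Certifying a count}\label{ss:certify}
We now apply Lemma~\ref{l:pigeon} once for each deleted mark.

\begin{prop}\label{p:certify}
For every basic function $f$, there is a nondeterministic polynomial time
algorithm with oracle $\Co_f$ which, on every input $x$, has at least one
accepting run, and outputs $f(x)$ on every accepting run. In an accepting run,
all answers of the oracle are ``yes''.
\end{prop}

\begin{proof}
Let $x$ have size $n$. If $n=0$, output $1$. If $f(x)=0$, output $0$; this can
happen only for $f=\PM$, where it is detected in polynomial time by a
bipartite matching algorithm. Otherwise, put $m=6(n^2+3)$ and proceed as
follows.

\smallskip
\begin{enumerate}
\item[(i)] Guess a mark $s$ of $x$, and two words $u,w\in\{0,1\}^m$.
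\item[(ii)] Reject, unless $p_u\ne p_w$ and the oracle confirms that $f(x_u)=f(x_w)$.
\item[(iii)] Run the algorithm on $x-s$. If it rejects, reject. If it outputs $b$, output
\[
\frac{q_w-q_u}{p_u-p_w}\cdot b.
\]
\end{enumerate}

If the test in (ii) is passed, then \eqref{eq:form} gives
$(p_u-p_w)f(x)=(q_w-q_u)f(x-s)$. By induction on~$n$, every accepting run
therefore outputs $f(x)$.

To find an accepting run, choose a mark $s$ with $f(x-s)>0$. For $f=\PM$, take
an edge of a perfect matching; for the other functions, any mark will do. Both
$a=f(x)$ and $b=f(x-s)$ lie between $1$ and $2^{n^2}$. Since $(8/7)^6>2$, we have
$(8/7)^m>8\cdot2^{n^2}>2a+3b$. By Lemma~\ref{l:pigeon} and~\eqref{eq:form},
some words $u,w$ pass the test in~(ii). By induction, the call in (iii) has an
accepting run.

The recursion has depth at most $n$, and the integers $p_w,q_w$ have $O(m)$
bits. Each query takes $2(m+1)$ grafts to build, and a graft adds only two
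vertices, one vertex, one element, or one row or column of zeros and ones.
So the running time is polynomial.
\end{proof}

\subsection{The collapse}\label{ss:collapse}
What remains is the guess-and-check argument of~\cite{CP1}, where it is
credited to Ryan Williams; see also \cite[\S1.2]{Cur}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $\Co_f\in\Sig{k}$, where $k\ge1$.

First let $f$ be a basic function. This covers parts $(0)$, $(2)$, $(4)$,
$(5)$ and~$(6)$. Let $L\in\PH$. By (A) and~(B), some deterministic polynomial
time machine decides $L$ with an oracle for~$f$. Answer each of its queries by
the algorithm of Proposition~\ref{p:certify}, rejecting whenever that algorithm
does. At least one run receives answers to all the queries, and every such run
receives the correct answers. Hence
\[
L\,\in\,\NP^{\Co_f}\,\subseteq\,\Sig{k+1},
\]
and $\PH$ collapses. In fact $L\in\Sig{k}$: an accepting run uses only
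positive answers from $\Co_f$, and $\Sig{k}$ is closed under existential
quantifiers over strings of polynomial length, and under conjunctions of
polynomially many statements.

Parts $(1)$ and $(3)$ follow from part $(2)$ by two standard reductions. Let
$G=(V,E)$ be a planar bipartite graph. Take a variable $\xi_y$ for each
$y\in V$, and a clause $\xi_y\vee\xi_z$ for each $yz\in E$. An assignment
satisfies this monotone formula exactly when its false variables form an
independent set.\footnote{If every variable is required to occur in a clause,
first add a dominating vertex to each of the two nonempty graphs being
compared. This leaves no isolated vertices, and raises both counts by one.}
Next, direct all edges of $G$ from one color class to the other, and read them
as the relations of a poset on~$V$. Taking maximal elements is a bijection from
the order ideals of this poset to its antichains, which are the independent
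sets of~$G$. So in both cases $\Co_\lambda$ has a polynomial time many-one
reduction to~$\Co_f$. Thus $\Co_\lambda\in\Sig{k}$, and $\PH=\Sig{k}$ by
part~$(2)$.
\end{proof}

\section{Final remarks}\label{s:final}

\subsection{Binary matroids}
The graft for $\beta$ makes no use of the ground field. Counting bases of
binary matroids is $\SP$-complete by a result of Vertigan, proved in the
appendix of~\cite{KN}. So the same proof gives part~$(6)$ for matroids
represented over~$\mathbb F_2$.

\subsection{Limits of the argument}
Lemma~\ref{l:pigeon} does not say which two words collide, and the algorithm
has to guess them. For this reason the proof, like the original one, does not
give $\textsf{coNP}$-hardness or $\CEP$-completeness of~$\Co_f$. It also says
nothing about which integers are values of~$f$, a question of independent
interest \cite{CHP,CP1,KS,Sto}.

\subsection{Posets of height two}
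Chan and Pak~\cite{CP1} ask about the coincidence problem for linear
extensions of posets of height two. Our graft can increase the height, so it
does not apply there. Is there a substitute which keeps the height equal to
two?

\end{document}
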